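\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cO{\mathcal O}
\newcommand\ev{\operatorname{ev}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\virt{\mathrm{virt}}
\newcommand\av[2]{\left\langle #1\right\rangle_{#2}}

\title[N.\ Takahashi's conjecture by a quadratic recursion]{N.\ Takahashi's conjecture for $(\PP^2,E)$\\ by a quadratic recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of N.\ Takahashi's conjecture, a theorem of Bousseau, which describes how the virtual count of rational plane curves maximally tangent to a smooth cubic $E$ depends on the point of tangency. We blow up a point of $E$ and let it move. One divisor relation on the resulting moduli spaces gives a quadratic recursion that remembers the contact point. The recursion keeps its form when the curves are weighted by a character of a torsion subgroup of $E$, and the conjecture follows by finite Fourier inversion. The proof uses no tropical geometry, scattering diagrams or sheaf counting.
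\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Maximal contact invariants of $(\PP^2,E)$}

We work over $\C$. Fix a smooth cubic $E\subset\PP^2$, take one of its flexes as the origin of the group law, and write $E[n]$ for the $n$-torsion subgroup. For $d\geqslant1$, consider genus-$0$ degree-$d$ stable maps to $\PP^2$ relative to $E$, in the sense of J.\ Li \cite{Li1,Li2}, with one contact point of order $3d$. Their moduli space has virtual dimension $0$. The contact point lies in the finite set $E[3d]$, so each $p\in E[3d]$ singles out an open and closed part of the moduli space. We write
\[ N_{0,d}^{\PP^2/E,p}\in\Q \]
for the degree of the virtual class of this part.

\subsection{Dependence on the contact point}

\subsubsection{Statement}
For a torsion point $p$, let $d(p)$ be the order of $3p$. Thus $p\in E[3d]$ if and only if $d(p)$ divides $d$. When $d(p)<d$, multiple covers and reducible curves contribute to $N_{0,d}^{\PP^2/E,p}$. Takahashi's conjecture \cite{T1,T2} says that their total effect is simple.

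\begin{thm}[Bousseau \cite{B2}]\label{thm_main}
There are rational numbers $\Omega_1,\Omega_2,\dots$ such that, for all $d\geqslant1$ and all $p\in E[3d]$,
\begin{equation}\label{eq_main}
(-1)^{d-1}N_{0,d}^{\PP^2/E,p}=\sum_{d(p)|d'|d}\frac{1}{(d/d')^2}\,\Omega_{d'}\,.
\end{equation}
\end{thm}

In particular $N_{0,d}^{\PP^2/E,p}$ depends only on $d$ and $k=d(p)$, and may be written $N_{0,d}^{\PP^2/E,k}$. Taking $k=d$ gives $\Omega_d=(-1)^{d-1}N_{0,d}^{\PP^2/E,d}$, so \eqref{eq_main} reads
\[ (-1)^{d-1}N_{0,d}^{\PP^2/E,k}=\sum_{k|d'|d}\frac{(-1)^{d'-1}}{(d/d')^2}\,N_{0,d'}^{\PP^2/E,d'}\,. \]
This is \cite[Theorem 1.1]{B2}. Equivalently, the relative BPS invariants do not depend on the contact point, which is \cite[Theorem 1.2]{B2}. Our purpose is to prove Theorem \ref{thm_main} directly.

\subsubsection{Comments on the known proof}
The proof in \cite{B2} combines three substantial results. Gr\"afnitz's tropical correspondence theorem \cite{Gr} expresses the invariants through a scattering diagram. By \cite{B1}, that diagram also describes wall-crossing for Bridgeland stability conditions on $\PP^2$, and so computes Donaldson--Thomas invariants of one-dimensional sheaves. Finally, these are independent of the holomorphic Euler characteristic, by further wall-crossing and the topological vertex \cite{To,Ko}, or by the later theorem of Maulik--Shen \cite{MS}. A program for a proof without sheaves, through degeneration to Looijenga pairs, is proposed in \cite[\S1.5.1]{BCU}.

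We use none of these results. Our inputs are general properties of the virtual class of relative stable maps, stated in \S\ref{section_virtual}, and the smoothness of the space of genus-$0$ stable maps to a product of projective spaces. The method of \cite{B2} also yields a refined sheaves/Gromov--Witten correspondence. That is a separate statement, which we do not address.

\subsection{Structure of the proof of Theorem \ref{thm_main}}\label{section_structure}

\subsubsection{The recursion}
For $x\in E$, let $Y_x$ be the blow-up of $\PP^2$ at $x$. We identify $E$ with its strict transform. Let $S$ be the exceptional curve and $F$ the class of the strict transform of a line through $x$. The nonzero effective classes are
\[ \beta=aF+bS=(a,b)\in\Gamma:=\Z_{\geqslant0}^2\setminus\{0\}\,,\]
and $(d,d)$ is the pullback of the class of plane curves of degree $d$. Put $n_\beta=E\cdot\beta=2a+b$, and define
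\[ \lambda_\beta\colon E\times E\to E,\qquad \lambda_\beta(p,x)=a(2p+x)+b(p-x),\qquad T_\beta=\ker\lambda_\beta\,.\]
The divisors cut on $E$ by $F$ and $S$ have sums $-x$ and $x$. Hence $(p,x)\in T_\beta$ if and only if $\beta|_E\sim n_\beta\,p$ on $E\subset Y_x$.

For $(p,x)\in T_\beta$, let $N_\beta(p,x)$ be the contribution of $p$ to the genus-$0$ maximal contact invariant of $(Y_x,E)$ in class $\beta$. This is a locally constant function on $T_\beta$. For a locally constant function $u$ on a closed algebraic subgroup $G\subset E\times E$, we write $\av{u}{G}$ for the mean of its values on the connected components of $G$.

\begin{thm}\label{thm_recursion}
For every $\beta=(a,b)\in\Gamma$ and every locally constant function $w\colon T_\beta\to\C$,
\[ ab^3\av{wN_\beta}{T_\beta}
=\frac12\sum_{\substack{\beta_1,\beta_2\in\Gamma\\ \beta_1+\beta_2=\beta}}
\det(\beta_1,\beta_2)^4\av{wN_{\beta_1}N_{\beta_2}}{T_{\beta_1}\cap T_{\beta_2}}\,.\]
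\end{thm}

For $w=1$, we will see that this becomes a recursion for the numbers $\nu_\beta:=\av{N_\beta}{T_\beta}$:
\begin{equation}\label{eq_recursion}
ab^3\,\nu_{\beta}=\frac12\sum_{\beta_1+\beta_2=\beta}\det(\beta_1,\beta_2)^4\,\nu_{\beta_1}\nu_{\beta_2}\,.
\end{equation}
If $w$ comes instead from a character of order $m$ of $E[m]$, the terms in which $\beta_1$ and $\beta_2$ are not divisible by $m$ vanish. What remains is \eqref{eq_recursion} again, rescaled by $m$. This identifies every Fourier coefficient of $N_{(d,d)}$, and Theorem \ref{thm_main} follows.

\subsubsection{Example}
Starting from $\nu_{(a,0)}=1/a^4$ and $\nu_{(0,b)}=(-1)^{b-1}/b^4$, the recursion \eqref{eq_recursion} gives the following values of $\nu_{(a,b)}$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccccc}
 & b=1&b=2&b=3&b=4&b=5\\ \hline
a=1&1\\
a=2&1&15/16\\
a=3&1&4&244/81\\
a=4&1&175/16&26&4111/256\\
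a=5&1&24&127&217&113+1/625
\end{array}
\]
By \eqref{eq_omega} below, the diagonal yields $\Omega_d=1,-1,3,-16,113$, in agreement with \cite{T1} and \cite[Table 1]{B2}.

\subsubsection{Relation to earlier work}
Several ingredients have precedents. Takahashi \cite[\S3]{T1} obtained low-degree counts from relations between numbers of affine lines on different rational surfaces. Divisor relations in genus $0$ underlie Kontsevich's recursion, and also Gathmann's computation \cite{Ga} of the sum over $p$ of the invariants of $(\PP^2,E)$. The relation \eqref{eq_genus0} that we use is well known, see \cite{Pa,dJS}. Placing the surface in a one-parameter family recalls the Noether--Lefschetz method for K3 surfaces \cite{KMPS}. Lemma \ref{lem_invariance} is a deformation argument in the spirit of \cite{CGKT}. The function $\lambda_\beta\colon T_{m\beta}\to E[m]$ is the correlator of \cite{BC,BCU}, where multiple cover formulas are expressed in group algebras. We are not aware of an earlier occurrence of Theorem \ref{thm_recursion}, or of its use with characters.

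\subsection{Plan of the paper}
In \S\ref{section_preliminary} we describe maximal contact maps and the boundary of their moduli spaces. In \S\ref{section_recursion} we prove Theorem \ref{thm_recursion}. In \S\ref{section_characters} we deduce Theorem \ref{thm_main}.

\section{Preliminary results on maximal contact maps}\label{section_preliminary}

In this section $X$ is a smooth projective variety and $D\subset X$ is a smooth divisor. We assume that \emph{$D$ contains no rational curve and meets every rational curve of $X$}. For a nonzero curve class $\beta$, let $M_\beta$ be the moduli space of genus-$0$ stable maps to $X$ relative to $D$, of class $\beta$, with one marked point, of contact order $n_\beta=D\cdot\beta$. Let $\ev\colon M_\beta\to D$ be the evaluation at that point.

\subsection{The shape of a maximal contact map}

A point of $M_\beta$ is a map $C\to X_0\cup\dots\cup X_q$, where $X_0=X$ and the other $X_j$ are $\PP^1$-bundles over $D$. Let $D_j=X_j\cap X_{j+1}$ for $j<q$, and let $D_q\subset X_q$ be the relative divisor. We write $f\colon C\to X$ for the composition with the projection to $X$.

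\begin{lem}\label{lem_shape}
Every node of $C$ maps to some $D_j$ with $j<q$. The nodes over a given $D_j$ cut off from the marked point disjoint subcurves of nonzero classes $\beta_1,\dots,\beta_r$, with $r\geqslant2$ and $\sum\beta_i=\beta$. Their contact orders are $n_{\beta_1},\dots,n_{\beta_r}$. The image $f(C)$ meets $D$ only at the image of the marked point.
\end{lem}

\begin{proof}
A non-contracted component mapping to $X_j$ meets $D_j$. For $j=0$ this is our assumption. For $j>0$ the component covers a fiber of $X_j\to D$, since $D$ has no rational curves.

Let $C'$ be a connected component of the preimage of $X_j$. It has a point over $D_{j-1}$ or $D_j$, hence a non-contracted component, hence a point over $D_j$. So from any point over $D_j$ one can climb through $X_{j+1},\dots,X_q$ to the marked point. As the dual graph of $C$ is a tree, $C'$ has exactly one point over $D_j$, and therefore exactly one non-contracted component. Any other components of $C'$ would form contracted unmarked tails, which stability forbids. Thus $C'\simeq\PP^1$, and all nodes lie over the $D_j$.

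For $j>0$, the contact order of $C'$ with $D_j$ is the sum of its contact orders with $D_{j-1}$. This gives the statement on classes and contact orders. If $r=1$, the preimage of $X_{j+1}$ is a single cover of a fiber, totally ramified at both ends, again contrary to stability. Finally, $f$ is constant along each climbing path.
\end{proof}

We call the unordered collection $\eta=\{\beta_1,\dots,\beta_r\}$ the \emph{type} of $D_j$. By stability $r$ decreases strictly with $j$, so different $D_j$ have different types.

\subsection{Virtual classes}\label{section_virtual}

We use four standard facts. Chow groups have rational coefficients.

\smallskip\noindent
(V1) \emph{Base change} (\cite{Li2}, \cite[Proposition 7.2]{BF}). Suppose that $X$ and $D$ are smooth over a smooth curve $B$, and that $\beta$ is a fiber class. Then $M_\beta$ maps to $B$. Its fiber over $x\in B$ is the moduli space for $(X_x,D_x)$, and the virtual class of the latter is $x^![M_\beta]^\virt$. Here the virtual class of $M_\beta$ agrees with the one defined over $B$ because $H^1(C,\cO_C)=0$.

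\smallskip\noindent
(V2) \emph{Smoothing parameters} (\cite[\S1.1]{Li2}). For each type $\eta$, the parameter $t$ that smooths the divisor $D_j$ of type $\eta$ is a section of a line bundle on $M_\beta$, invertible where there is no such divisor. Let $\delta_\eta$ be the first Chern class of this bundle. If $s$ is the smoothing parameter of a node of contact order $c$ over $D_j$, predeformability gives $s^c=t$. This is a relation in the logarithmic structure of $M_\beta$, so it identifies the line bundles as well as their sections.

\smallskip\noindent
(V3) \emph{Boundary formula} (\cite[\S3]{Li2}, in the form for relative maps given in \cite{Ka}; see also \cite[\S3]{ABPZ}). Let $M_\eta^\bullet$ be the moduli space of relative stable maps to $(X,D)$ from $r$ disjoint genus-$0$ curves of classes $\beta_1,\dots,\beta_r$, each with one contact point. Let $R_\eta$ be the moduli space of connected genus-$0$ maps of fiber class to the rubber over $D$, with contact orders $n_{\beta_1},\dots,n_{\beta_r}$ at one end and $n_\beta$ at the other. It has virtual dimension $\dim D+r-2$. Then
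\[ \delta_\eta\cap[M_\beta]^\virt=\frac{n_{\beta_1}\cdots n_{\beta_r}}{|\Aut\eta|}\;\Phi_*\Delta^!\big([M_\eta^\bullet]^\virt\times[R_\eta]^\virt\big)\,,\]
where $\Delta$ is the diagonal of $D^r$ and $\Phi\colon M_\eta^\bullet\times_{D^r}R_\eta\to M_\beta$ is the gluing map.

\smallskip\noindent
(V4) \emph{Disconnected domains} (\cite[Proposition 4.14]{AF}, with the comparison of \cite{AMW}). The pushforward of $[M_\eta^\bullet]^\virt$ to $\prod_iM_{\beta_i}$ is $\prod_i[M_{\beta_i}]^\virt$.

\begin{lem}\label{lem_boundary}
Let $Z_\beta=\ev_*[M_\beta]^\virt$, a class on $\ev(M_\beta)\subset D$. In the Chow group of $\ev(M_\beta)$,
\[ \ev_*\big(\delta_\eta\cap[M_\beta]^\virt\big)=
\begin{cases}
0&\text{if }r\geqslant3,\\
n_{\beta_1}n_{\beta_2}\,Z_{\beta_1}\cdot Z_{\beta_2}&\text{if }r=2\text{ and }\beta_1\neq\beta_2,
\end{cases}\]
where the dot is the refined intersection product on $D$.
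\end{lem}

\begin{proof}
A map in $R_\eta$ lies over a single point of $D$, so $R_\eta\to D^r$ factors through the small diagonal $D$. For $r\geqslant3$, the pushforward of $[R_\eta]^\virt$ to $D$ vanishes for dimension reasons. For $r=2$, there is one rubber map over each point of $D$, namely $z\mapsto z^{n_{\beta_1}}(z-1)^{n_{\beta_2}}$. It has no automorphisms, as its three contact points are labeled. It is unobstructed, as the logarithmic tangent bundle is trivial on a fiber. So the pushforward is $[D]$. Now apply (V3) and (V4), using that $\Delta^!$ commutes with proper pushforward.
\end{proof}

\section{The recursion}\label{section_recursion}

In \S\ref{section_threefold} we assemble the surfaces $Y_x$ into a threefold, whose moduli spaces $M_\beta$ have virtual dimension $1$. In \S\ref{section_two} we compute a divisor class on $M_\beta$ in two ways. Comparing the results proves Theorem \ref{thm_recursion} in \S\ref{section_proof_recursion}.

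\subsection{Moving the blown-up point}\label{section_threefold}

Let $\check\PP^2$ be the plane of lines in $\PP^2$, and let
\[ X=\{(y,\ell,x)\in\PP^2\times\check\PP^2\times E\mid y\in\ell,\ x\in\ell\}\,.\]
This is the blow-up of $\PP^2\times E$ along the curve $y=x$, and its fiber over $x\in E$ is $Y_x$. Let $D\simeq E\times E$ be the strict transform of $E\times E$, with coordinates $(p,x)$.

Let $H_y,H_\ell,H_x$ be the pullbacks of the hyperplane class by the three projections. Since $\ell=y\wedge x$, the exceptional divisor has class $H_y+H_x-H_\ell$, and so $D=2H_y+H_\ell-H_x$. Both $(y,\ell)$ and $(x,\ell)$ are flags, and $H_x^2=0$. The quadratic relation in the Chow ring of the flag variety therefore gives
\begin{equation}\label{eq_ring}
H_y^2=H_yH_\ell-H_\ell^2\,,\qquad H_\ell^2=H_xH_\ell\,.
\end{equation}

Rational curves in $X$ lie in the fibers $Y_x$. The class $\beta=(a,b)$ satisfies
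\[ H_y\cdot\beta=a,\qquad H_\ell\cdot\beta=b,\qquad H_x\cdot\beta=0,\qquad D\cdot\beta=2a+b>0\,.\]
Hence \S\ref{section_preliminary} applies to $(X,D)$, as it does to $(Y_x,E)$ and $(\PP^2,E)$.

By Lemma \ref{lem_shape}, $\ev\colon M_\beta\to D$ has image in $T_\beta$. The projection $x\colon T_\beta\to E$ is \'etale of degree $n_\beta^2$. By (V1), $Z_\beta$ is a $1$-cycle on $T_\beta$ whose multiplicity along the component through $(p,x)$ is $N_\beta(p,x)$. In particular, $N_\beta$ is locally constant.

\subsection{Two computations of a divisor class}\label{section_two}

Fix $\beta=(a,b)$ and write $n=2a+b$. Let $\pi\colon\cC\to M_\beta$ be the universal curve and $f\colon\cC\to X$ the universal map. A class $\alpha$ of codimension $2$ on $X$ gives a divisor class $\kappa(\alpha)=\pi_*f^*\alpha$ on $M_\beta$. We compute $\kappa(L^2)$ for
\[ L=bH_y-aH_\ell\,,\]
which is chosen so that $L\cdot\gamma=\det(\gamma,\beta)$, and in particular $L\cdot\beta=0$. We write $\equiv$ between divisor classes that have the same degree on every complete curve in $M_\beta$, and we put $h=\ev^*H_x$.

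\begin{lem}\label{lem_first}
We have $\displaystyle\kappa(L^2)\equiv-\frac{3ab^3}{n}\,h$.
\end{lem}

\begin{proof}
Since $f^*H_x=\pi^*h$, we have $\kappa(H_xH_y)=ah$ and $\kappa(H_\ell^2)=\kappa(H_xH_\ell)=bh$.

Over a complete curve in $M_\beta$, the class $f^*D$ is represented by a $1$-cycle supported on $f^{-1}(D)$. On this set $f=\ev\circ\,\pi$, by Lemma \ref{lem_shape}. Hence $\kappa(DH_y)\equiv n\ev^*H_y$. On $T_\beta$ we have $np=(b-a)x$, and multiplication by an integer $c$ on $E$ has degree $c^2$. So $n^2\ev^*H_y\equiv(a-b)^2h$, and
\[ \kappa(DH_y)\equiv\frac{(a-b)^2}{n}\,h\,.\]
By \eqref{eq_ring}, $DH_y=3H_yH_\ell-H_x(H_y+2H_\ell)$. It follows that
\[ \kappa(H_yH_\ell)\equiv\frac13\Big(\frac{(a-b)^2}{n}+a+2b\Big)h=\frac{a^2+ab+b^2}{n}\,h\,.\]
By \eqref{eq_ring} again, $L^2=(b^2-2ab)H_yH_\ell+(a^2-b^2)H_\ell^2$, and so
\[ \kappa(L^2)\equiv\frac bn\Big((b-2a)(a^2+ab+b^2)+(a^2-b^2)(2a+b)\Big)h=-\frac{3ab^3}{n}\,h\,.\qedhere\]
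\end{proof}

\begin{lem}\label{lem_second}
We have
\[\kappa(L^2)\equiv-\sum_{\eta=\{\beta_1,\dots,\beta_r\}}\ \sum_{i=1}^r\frac{(L\cdot\beta_i)^2}{n_{\beta_i}}\;\delta_\eta\,.\]
\end{lem}

\begin{proof}
The class $L$ is pulled back from $\PP^2\times\check\PP^2$. The stack $\overline M=\overline M_{0,1}(\PP^2\times\check\PP^2,\beta)$ of ordinary stable maps is smooth, with normal crossing boundary \cite{FP}. Let $\Delta_\gamma\subset\overline M$ be the divisor where a node cuts off an unmarked subcurve of class $\gamma$. We claim that, on $\overline M$,
\begin{equation}\label{eq_genus0}
\kappa(L^2)=-\sum_\gamma(L\cdot\gamma)^2\Delta_\gamma\,.
\end{equation}
To check this we may discard the curves with two or more nodes, which form a locus of codimension at least $2$. Let $C_\gamma$ be the divisor in the universal curve formed by the unmarked components over $\Delta_\gamma$. It has degree $-1$ on such a component and degree $1$ on the other component of the fiber. Thus $f^*L+\sum_\gamma(L\cdot\gamma)C_\gamma$ has degree $0$ on each component of each fiber. As the fibers have genus $0$, it is pulled back from the base. Its product with $f^*L$ then pushes forward to $0$, because $L\cdot\beta=0$. Since $\pi_*(f^*L\cdot C_\gamma)=(L\cdot\gamma)\Delta_\gamma$, this is \eqref{eq_genus0}.

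Now pull back by the stabilization map $\rho\colon M_\beta\to\overline M$, which is compatible with $\kappa$. Each node of the stabilized curve is the image of a chain of nodes of $C$, all cutting off the same class, and its smoothing parameter is the product of theirs. Every node of $C$ belongs to one such chain. Lemma \ref{lem_shape} and (V2) therefore give
\[ n_\gamma\,\rho^*\Delta_\gamma=\sum_\eta\#\{i\mid\beta_i=\gamma\}\,\delta_\eta\,.\]
Substituting in \eqref{eq_genus0} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm_recursion}}\label{section_proof_recursion}

The function $w\circ\ev$ is locally constant on $M_\beta$, so we may form
\[ I=\int_{[M_\beta]^\virt}(w\circ\ev)\,\kappa(L^2)\,.\]

The class $H_x$ is the pullback of a divisor of degree $3$ on $E$. A fiber of $T_\beta\to E$ has $n^2$ points, equally distributed among the components of $T_\beta$. So Lemma \ref{lem_first} gives
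\[ I=-\frac{3ab^3}{n}\cdot3n^2\av{wN_\beta}{T_\beta}=-9n\,ab^3\av{wN_\beta}{T_\beta}\,.\]

We now use Lemma \ref{lem_second}. By Lemma \ref{lem_boundary}, only the types $\eta=\{\beta_1,\beta_2\}$ contribute. For these, $L\cdot\beta_1=-L\cdot\beta_2=\det(\beta_1,\beta_2)$, and we may assume that this number is nonzero. Then $(\lambda_{\beta_1},\lambda_{\beta_2})$ is an isogeny of $E\times E$, given by an integer matrix of determinant $-3\det(\beta_1,\beta_2)$. Hence $T_{\beta_1}$ and $T_{\beta_2}$ meet transversally in $9\det(\beta_1,\beta_2)^2$ points, and $Z_{\beta_1}\cdot Z_{\beta_2}$ has multiplicity $N_{\beta_1}(z)N_{\beta_2}(z)$ at such a point $z$. Since
\[ \Big(\frac1{n_{\beta_1}}+\frac1{n_{\beta_2}}\Big)n_{\beta_1}n_{\beta_2}=n\,,\]
we obtain
\[ I=-9n\sum_{\{\beta_1,\beta_2\}}\det(\beta_1,\beta_2)^4\av{wN_{\beta_1}N_{\beta_2}}{T_{\beta_1}\cap T_{\beta_2}}\,,\]
where the sum is over unordered pairs with $\beta_1+\beta_2=\beta$. Dividing both expressions for $I$ by $-9n$ proves Theorem \ref{thm_recursion}. \qed

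\section{Characters and the multiple cover formula}\label{section_characters}

We specialize Theorem \ref{thm_recursion} to characters in \S\ref{section_twist}, solve the resulting recursion in terms of the $\nu_\beta$ in \S\ref{section_initial}, and conclude in \S\ref{section_proof_main}.

\subsection{Weighting by a character}\label{section_twist}

\begin{lem}\label{lem_invariance}
Write $\gamma\in\Gamma$ as $g\alpha$, with $g\geqslant1$ and $\alpha$ primitive. Then $N_\gamma$ factors through the surjection $\lambda_\alpha\colon T_\gamma\to E[g]$.
\end{lem}

\begin{proof}
We must show that $N_\gamma$ is invariant under translation by $T_\alpha$. The isogeny $(p,x)\mapsto(2p+x,p-x)$ has kernel $K=\{(t,t)\mid t\in E[3]\}$. It identifies $T_\alpha/K$ with the kernel of a primitive linear form on $E\times E$, which is connected. So $T_\alpha$ is generated by $K$ and its identity component.

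The identity component preserves $N_\gamma$ because $N_\gamma$ is locally constant. Translation by $t\in E[3]$ preserves $\cO_E(1)$, so it extends to an automorphism of $\PP^2$. This automorphism identifies $(Y_x,E,p)$ with $(Y_{x+t},E,p+t)$. Hence $K$ preserves $N_\gamma$ too.
\end{proof}

Fix $m\geqslant1$ and a character $\xi\colon E[m]\to\C^*$ of order exactly $m$. On $T_{m\beta}$, the map $\lambda_\beta$ takes values in $E[m]$. We define
\[ \nu^\xi_\beta=m^4\av{\xi(\lambda_\beta)\,N_{m\beta}}{T_{m\beta}}\,.\]
For $m=1$ this is $\nu_\beta$.

\begin{prop}\label{prop_twisted}
The numbers $\nu_\beta^\xi$ satisfy the recursion \eqref{eq_recursion}.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm_recursion} to the class $m\beta$ and to $w=\xi(\lambda_\beta)$. The left-hand side is $ab^3\nu_\beta^\xi$. On the right-hand side, consider a decomposition $m\beta=\gamma_1+\gamma_2$ with $\det(\gamma_1,\gamma_2)\neq0$, and the average
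\[ J=\av{\xi(\lambda_\beta)N_{\gamma_1}N_{\gamma_2}}{T_{\gamma_1}\cap T_{\gamma_2}}\,.\]
Write $\gamma_i=g_i\alpha_i$ with $\alpha_i$ primitive. Then $\psi=(\lambda_{\alpha_1},\lambda_{\alpha_2})$ is an isogeny, and
\[ T_{\gamma_1}\cap T_{\gamma_2}=\psi^{-1}\big(E[g_1]\times E[g_2]\big)\,.\]
By Lemma \ref{lem_invariance}, $N_{\gamma_i}$ depends only on the $i$-th coordinate of $\psi$.

Suppose that $m$ does not divide $g_1$, so that $\xi^{g_1}\neq1$. Write $E=\C/\Lambda$ and choose $\omega\in\Lambda$ with $\xi(\omega/m)^{g_1}\neq1$. Viewing the $\lambda$'s as linear forms on $\C^2$, solve $\lambda_{\alpha_1}(t)=\omega$ and $\lambda_{\alpha_2}(t)=0$. Then $\lambda_\beta(t)=g_1\omega/m$, and the image of $t$ in $E\times E$ lies in $\ker\psi$. Translation by $t$ preserves $N_{\gamma_1}N_{\gamma_2}$ and multiplies $\xi(\lambda_\beta)$ by $\xi(\omega/m)^{g_1}$. Hence $J=0$.

Suppose that $m$ divides $g_1$. Then $m$ divides $g_2$, and $\gamma_i=m\beta_i$ with $\beta_1+\beta_2=\beta$. The function being averaged is the product of the two functions $\xi(\lambda_{\beta_i})N_{m\beta_i}$, each depending only on the corresponding coordinate of $\psi$. Hence $J=m^{-8}\nu^\xi_{\beta_1}\nu^\xi_{\beta_2}$. Since $\det(\gamma_1,\gamma_2)^4=m^8\det(\beta_1,\beta_2)^4$, the proposition follows.
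\end{proof}

\subsection{Initial values}\label{section_initial}

By induction on $a+b$, a solution of \eqref{eq_recursion} is determined by its values on the axes $ab=0$. The next lemma gives these values. It also follows from the multiple cover computation of \cite[Proposition 6.1]{GPS}, but the recursion provides a direct proof.

\begin{lem}\label{lem_initial}
For $a,b\geqslant1$, we have $\nu_{(a,0)}=1/a^4$ and $\nu_{(0,b)}=(-1)^{b-1}/b^4$.
\end{lem}

\begin{proof}
We may compute $\nu_\beta$ in any one fiber $Y_x$, and we take $x$ non-torsion. Let $C$ be a curve of class $\beta$ that meets $E$ only at $p$. If a component of $C$ has class $\gamma$, then $T_\beta\cap T_\gamma$ contains the non-torsion point $(p,x)$, so $\gamma$ is proportional to $\beta$. Thus $C$ is integral when $\beta$ is primitive.

For $\beta=(1,b)$ with $b\geqslant2$, we have $\beta\cdot S<0$. There is no integral curve in this class, so $\nu_{(1,b)}=0$.

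For $\beta=(a,1)$ with $a\geqslant0$, the restriction $H^0(Y_x,\beta)\to H^0(E,\beta|_E)$ is injective, because $(\beta-E)\cdot F<0$. Both spaces have dimension $2a+1$. So for each $(p,x)\in T_\beta$, exactly one curve $C$ of class $\beta$ cuts out $n_\beta\,p$ on $E$. It is integral and $C\cdot F=1$, so it is smooth and rational. By Lemma \ref{lem_shape}, its inclusion is the only relative stable map with contact point $p$. Its logarithmic normal bundle is $T_{Y_x}(-\log E)|_C/T_C(-p)\simeq\cO_{\PP^1}(-1)$, which has no cohomology, so it counts $1$. Hence $\nu_{(a,1)}=1$.

Now \eqref{eq_recursion} for $\beta=(a,1)$ reads $a=\sum_{i=1}^ai^4\nu_{(i,0)}$, which gives the first formula. For $\beta=(1,b)$ with $b\geqslant2$, it then reads
\[ 0=b^4\nu_{(0,b)}+(b-1)^4\nu_{(0,b-1)}\,.\]
As $\nu_{(0,1)}=1$, this gives the second formula.
\end{proof}

\begin{prop}\label{prop_fourier}
For every $(a,b)\in\Gamma$, we have $\nu^\xi_{(a,b)}=(-1)^{(m-1)b}\,\nu_{(a,b)}$.
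\end{prop}

\begin{proof}
Both sides satisfy \eqref{eq_recursion} by Proposition \ref{prop_twisted}, so it suffices to compare them on the axes. Every component of a curve of class $(ma,0)$ has class $F$. Hence $N_{(ma,0)}$ is supported on $T_{(1,0)}$, where $\lambda_{(a,0)}=0$. Likewise $N_{(0,mb)}$ is supported on $T_{(0,1)}$, where $\lambda_{(0,b)}=0$. The character therefore plays no role, and Lemma \ref{lem_initial} gives
\[ \nu^\xi_{(a,0)}=m^4\nu_{(ma,0)}=\nu_{(a,0)}\,,\qquad
\nu^\xi_{(0,b)}=m^4\nu_{(0,mb)}=(-1)^{(m-1)b}\nu_{(0,b)}\,.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{section_proof_main}

We have $\lambda_{(d,d)}(p,x)=3dp$, so $T_{(d,d)}=E[3d]\times E$. Let $p\in E[3d]$ and $x\neq p$. A plane curve that meets $E$ only at $p$ misses $x$. A curve of class $(d,d)$ in $Y_x$ that meets $E$ only at $p$ does not contain $S$ and has intersection number $0$ with $S$, so it misses $S$. By Lemma \ref{lem_shape}, the two moduli spaces with contact point $p$ both parametrize maps to $\PP^2\setminus\{x\}=Y_x\setminus S$. They coincide, together with their obstruction theories, and so
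\[ N_{0,d}^{\PP^2/E,p}=N_{(d,d)}(p,x)\,.\]

Define rational numbers $\Omega_d$ recursively by
\begin{equation}\label{eq_omega}
(-1)^{d-1}\nu_{(d,d)}=\sum_{j|d}\frac{1}{j^4}\,\Omega_{d/j}\,.
\end{equation}
Formula \eqref{eq_main} asserts the equality of two functions on $E[3d]$:
\[ u(p)=(-1)^{d-1}N_{0,d}^{\PP^2/E,p}\,,\qquad
v(p)=\sum_{j|d}\frac{1}{j^2}\,\Omega_{d/j}\,\mathbf 1_{E[3d/j]}(p)\,.\]
Both are invariant under translation by $E[3]$, the first by Lemma \ref{lem_invariance}. It suffices to show that $\av{\chi u}{E[3d]}=\av{\chi v}{E[3d]}$ for each character $\chi$ of $E[3d]$ that is trivial on $E[3]$.

The order $m$ of such a character divides $d$. Since $\chi$ is trivial on $mE[3d]=E[3d/m]$, we can write $\chi(p)=\xi\big(\frac{3d}{m}p\big)$ for a character $\xi$ of $E[m]$ of order $m$. In other words, $\chi=\xi(\lambda_{(d/m,d/m)})$. By Proposition \ref{prop_fourier} and \eqref{eq_omega},
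\[ \av{\chi u}{E[3d]}=\frac{(-1)^{d-1}}{m^4}\,\nu^\xi_{(d/m,d/m)}
=\frac{(-1)^{d/m-1}}{m^4}\,\nu_{(d/m,d/m)}=\sum_{m|j|d}\frac{1}{j^4}\,\Omega_{d/j}\,.\]
On the other hand, the subgroup $E[3d/j]=jE[3d]$ has index $j^2$, and $\chi$ is trivial on it exactly when $m$ divides $j$. Hence
\[ \av{\chi v}{E[3d]}=\sum_{m|j|d}\frac{1}{j^4}\,\Omega_{d/j}\,.\]
Thus $u=v$, and Theorem \ref{thm_main} is proved. \qed

\end{document}
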